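# Short proofs of almost-everywhere ergodicity and hydrodynamic projection in quantum lattice systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the almost-everywhere ergodicity theorem of Ampelogiannis and Doyon, including its higher-moment and strong-operator forms. The idea is to average the mean ergodic theorem over the inverse speed of the ray. A second argument, using only the triangle and Cauchy–Schwarz inequalities, treats irrational directions. We then show that the theorem's principal application, hydrodynamic projection, follows directly from Bernstein's inequality, with no use of ergodicity along rays.

## 1. Introduction

Let $\mathfrak A$ be the quasi-local algebra of a quantum spin system on $\mathbb Z^D$. Let $\iota_x$ be the translations and $\tau_t$ a strongly continuous dynamics commuting with them. Throughout, $\omega$ is a state invariant under both, $(H,\pi,\Omega)$ is its GNS triple, and $|x|$ is the $\ell^1$ norm. Write $A(x,t)=\iota_x\tau_tA$. The average of $A$ along the ray of velocity $v\in\mathbb R^D$ is

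$$\bar A_T=\frac1T\int_0^T A(\lfloor vt\rfloor,t)\,dt ,$$

where the floor is taken in each coordinate.

The main theorem of Ampelogiannis's thesis [1, §3.2] concerns short-range interactions and *space-like clustering* states. These are the states for which

$$\omega(A(jn,jb)B)\to\omega(A)\omega(B)\qquad(j\to\infty)$$

whenever $n\in\mathbb Z^D\setminus\{0\}$ and $(n,b)$ lies outside the Lieb–Robinson cone. The theorem says that $\omega(\bar A_TB)\to\omega(A)\omega(B)$ in every rational direction, for almost every speed. We prove it in the following form.

**Theorem 1 (almost-everywhere ergodicity).** *Let $n\in\mathbb Z^D\setminus\{0\}$. Suppose that for one $b\in\mathbb R$ and all local $A,B$,*

$$\frac1N\sum_{j=1}^N\omega\big(A(jn,jb)B\big)\longrightarrow\omega(A)\omega(B).\tag{1}$$

*Then for almost every $v$ on the line $\mathbb Rn$, the following hold for all observables in $\mathfrak A$.*

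*(a) $\omega(\bar A_TB)\to\omega(A)\omega(B)$ as $T\to\infty$.*

*(b) $\omega(\bar A_{1,T_1}\cdots\bar A_{m,T_m})\to\omega(A_1)\cdots\omega(A_m)$ as $\min_jT_j\to\infty$.*

*(c) If $\omega$ is a KMS state for some dynamics $\tau'$, then $\pi(\bar A_T)\to\omega(A)\mathbf 1$ strongly.*

Space-like clustering gives (1) for every $n$, as does the weaker "space-like ergodicity" assumed in [2]. So (a) contains the main theorem at full strength, and (b) and (c) contain the theorems of [1, §§3.3–3.4].

The thesis also calls its hydrodynamic projection theorem a main theorem. We state and prove it as Theorem 3 in Section 4. The thesis's chapters on cumulants and diffusion are not considered here.

### Previous work

Doyon [4] proved almost-everywhere ergodicity and hydrodynamic projection for finite-range spin chains. Ampelogiannis and Doyon extended them to short-range interactions in every dimension [2, 3]. Their proofs are reproduced in [1], and I know of no shorter ones in the literature.

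Their ergodicity proof shows that the invariant vectors of different rays, taken orthogonal to $\Omega$, are mutually orthogonal. It does this by a rational-approximation argument, in two cases, that combines two rays into a space-like one. Parts (b) and (c) are obtained through repeated interchanges of limits.

Their projection proof decomposes $\mathbb Z^D$ along a sublattice adapted to a rational wave vector and constructs two auxiliary families of Hilbert spaces. It proves almost-everywhere ergodicity and a domination estimate in that setting, and then invokes the one-dimensional argument of [4].

In classical ergodic theory, the principle that most elements of an ergodic abelian action are ergodic is due to Pugh and Shub [5], who used spectral measures. Step 1 below is an instance of that principle. Irrational directions for measure-preserving lattice actions are treated in [6, 7, 8] by suspensions, skew products and spectral theory.

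### What is new

* **A simpler proof of Theorem 1.** One averaging identity, equation (3), replaces the orthogonality lemma and its rational approximations. No light cone or spectral theory is needed. Parts (b) and (c) each take one inequality.
* **All directions (Theorem 2).** If $\omega$ clusters in space, only countably many velocities in all of $\mathbb R^D$ are exceptional, even with an absolute value inside the time average. For such states this answers the question about irrational directions left open in [1, §3.2] and [2].
* **A direct proof of hydrodynamic projection (Theorem 3).** Bernstein's inequality replaces the sublattice, the auxiliary spaces and ray ergodicity. The proof also removes the rationality condition on the wave vector and needs slower decay of correlations.

No lemma of [1–4] is assumed.

## 2. Proof of Theorem 1

Inner products are antilinear in the first argument. The space $H_0=\Omega^\perp$ is separable, and the vectors

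$$\psi_A=\pi(A)\Omega-\omega(A)\Omega$$

with $A$ local are dense in it. The formula $U(x,t)\psi_A=\psi_{A(x,t)}$ defines a strongly continuous unitary representation of $\mathbb Z^D\times\mathbb R$ on $H_0$, and

$$\omega(A(x,t)B)-\omega(A)\omega(B)=\langle U(x,t)\psi_{A^*},\psi_B\rangle .\tag{2}$$

Put $S=U(n,0)$ and $V_t=U(0,t)$. By (1) and (2), the Cesàro means of the powers of $SV_b$ tend weakly to zero. Hence

$$\text{no nonzero vector of } H_0 \text{ is fixed by } S \text{ and by all } V_t .\tag{$*$}$$

This is all we use from (1). It is unchanged by $n\mapsto-n$, so it suffices to treat $v=n/a$ for almost every $a>0$.

Our only tool is von Neumann's mean ergodic theorem: the averages of the powers of a unitary, or of a strongly continuous unitary group, converge strongly to the projection onto the fixed vectors. Let $P_S$, $P_V$ and $P_a$ be these projections for $S$, $(V_t)_{t\in\mathbb R}$ and $SV_a$.

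**Step 1: $P_a=0$ for almost every $a>0$.** For $\psi\in H_0$ we have

$$\|P_a\psi\|^2=\lim_N\frac1N\sum_{j=1}^N\langle\psi,S^jV_{ja}\psi\rangle .$$

Average this over $a\in(0,L)$, using bounded convergence and the substitution $t=ja$:

$$\frac1L\int_0^L\|P_a\psi\|^2\,da=\lim_N\frac1N\sum_{j=1}^N\Big\langle\psi,\;S^j\,\frac1{jL}\int_0^{jL}V_t\psi\,dt\Big\rangle=\langle\psi,P_SP_V\psi\rangle=0 .\tag{3}$$

The second equality holds because the inner average tends in norm to $P_V\psi$ as $j\to\infty$. The third follows from $(*)$: since $S$ commutes with each $V_t$, the vector $P_SP_V\psi$ is fixed by all of them. Now let $L$ run through $\mathbb N$ and $\psi$ through a countable dense set.

**Step 2: ray averages.** Fix $a>0$ with $P_a=0$. Put

$$v=n/a,\qquad G(t)=U(\lfloor vt\rfloor,t),\qquad M_T=\frac1T\int_0^TG(t)\,dt .$$

As in [2], we use the periodicity $G(t+a)=G(t)\,SV_a$. With $N=\lfloor T/a\rfloor$, it gives

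$$\|M_T\psi\|\le\frac aT\Big\|\sum_{j=0}^{N-1}(SV_a)^j\psi\Big\|+\frac aT\|\psi\|\;\longrightarrow\;\|P_a\psi\|=0 .$$

By (2), this proves (a).

**Step 3: parts (b) and (c).** These use only the strong convergence $M_T\to0$. Put $Z_T=\bar A_T-\omega(A)\mathbf 1$. Then $\|Z_T\|\le2\|A\|$ and $\pi(Z_T)\Omega=M_T\psi_A\to0$.

For (b), write $X_j=\bar A_{j,T_j}$. Then

$$\big|\omega(X_1\cdots X_m)-\omega(X_1\cdots X_{m-1})\,\omega(A_m)\big|\le\|A_1\|\cdots\|A_{m-1}\|\;\|M_{T_m}\psi_{A_m}\| ,$$

and (b) follows by induction on $m$.

For (c), the KMS condition provides a dense $*$-subalgebra of elements $B$ such that $\omega(B^*X)=\omega(X\tau'_{i\beta}(B^*))$. By continuity this holds for all $X\in\mathfrak A$. For such $B$, Cauchy–Schwarz gives

$$\|\pi(Z_T)\pi(B)\Omega\|^2=\omega\big(Z_T^*Z_TB\,\tau'_{i\beta}(B^*)\big)\le\|\pi(Z_T)\Omega\|\;\|Z_T\|\;\|B\,\tau'_{i\beta}(B^*)\|\longrightarrow0 .$$

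The vectors $\pi(B)\Omega$ are dense and $Z_T$ is bounded, so $\pi(Z_T)\to0$ strongly. ∎

**Remark (oscillating averages).** Let $\omega$ be space-like clustering and fix $(k,f)\in\mathbb R^D\times\mathbb R$. For space-like $(n,b)$ the powers of $U(n,b)$ tend weakly to zero, so $U(n,b)$ has no eigenvector in $H_0$. Thus $(*)$ also holds for $e^{ik\cdot n}S$ and $e^{-ift}V_t$. Steps 1 and 2 then apply verbatim to $G(t)=e^{i(k\cdot v-f)t}U(\lfloor vt\rfloor,t)$. For these states, this covers the oscillating averages of [1, §3.5].

**Remark (countability).** The theorem in [1] is stated for almost every speed, but its proof shows that the exceptional speeds are countable. This refinement also holds under $(*)$, by the spectral argument of [5]. If $\mu$ is the joint spectral measure of $\psi$ on $(-\pi,\pi]\times\mathbb R$, then

$$\|P_a\psi\|^2=\sum_{m\in\mathbb Z}\mu\{(\theta,E):\theta+aE=2\pi m\}.$$

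For fixed $m$, the sets belonging to different $a$ can meet only at $(0,0)$, which is $\mu$-null by $(*)$. So only countably many of them have positive measure.

## 3. All directions

Call $\omega$ *clustering in space* if $\omega(A(x,0)B)\to\omega(A)\omega(B)$ as $|x|\to\infty$. Every invariant factor state has this property [9, Example 4.3.24]. These are the states for which [1] derives space-like clustering from asymptotic abelianness.

**Theorem 2.** *Suppose $\omega$ is clustering in space. For all but countably many $v\in\mathbb R^D$, conclusions (a)–(c) of Theorem 1 hold, and moreover*

$$\frac1T\int_0^T\big|\omega(A(\lfloor vt\rfloor,t)B)-\omega(A)\omega(B)\big|\,dt\longrightarrow0\qquad\text{for all }A,B\in\mathfrak A.\tag{4}$$

The idea is that at any one late time, different rays are far apart in space. The corresponding translates of a vector are then almost orthogonal, so few of them can correlate with that vector.

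**Proof.** Fix a unit vector $\psi\in H_0$ and put $c(x,t)=\langle\psi,U(x,t)\psi\rangle$. By (2) and density, $c(x,0)\to0$ as $|x|\to\infty$. Define

$$m_v(T)=\sup_{I,g}\Big\|\int_Ig(t)\,U(\lfloor vt\rfloor,t)\psi\,dt\Big\|,\qquad\delta_v=\limsup_{T\to\infty}\frac{m_v(T)}T ,$$

where $I$ ranges over intervals of length $T$ and $g$ over measurable functions with $|g|\le1$. The triangle inequality gives $m_v(T')\le\lceil T'/T\rceil\,m_v(T)$. Hence $\delta_v\le m_v(T)/T$ for every $T>0$.

Put

$$h_v(u)=\max_{e\in\{0,1\}^D}|c(\lfloor vu\rfloor+e,u)| .$$

We have $\lfloor v(t+u)\rfloor-\lfloor vt\rfloor\in\lfloor vu\rfloor+\{0,1\}^D$. Expanding the squared norm, as in van der Corput's inequality, therefore gives

$$\delta_v^2\le\frac{m_v(T)^2}{T^2}\le\frac2T\int_0^Th_v(u)\,du\qquad\text{for every }T>0.\tag{5}$$

Take distinct velocities $v_1,\dots,v_N$. For each $u$, choose $x_i\in\lfloor v_iu\rfloor+\{0,1\}^D$ and phases $z_i$ with $h_{v_i}(u)=z_i\,c(x_i,u)$. Then

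$$\sum_ih_{v_i}(u)=\Big\langle U(0,-u)\psi,\sum_iz_iU(x_i,0)\psi\Big\rangle\le\Big(N+\sum_{i\ne j}|c(x_i-x_j,0)|\Big)^{1/2}.$$

The right side tends to $\sqrt N$ as $u\to\infty$. Summing (5) and letting $T\to\infty$ gives

$$\sum_{i=1}^N\delta_{v_i}^2\le2\sqrt N .$$

So at most $4/\varepsilon^4$ velocities have $\delta_v\ge\varepsilon$, and $\delta_v=0$ outside a countable set.

Take the union of these countable sets over a countable dense set of unit vectors $\psi$. For $v$ outside the union, approximation gives $\delta_v=0$ for every unit vector $\psi$. The choice $g=1$ gives $M_T\to0$ strongly, hence (a)–(c) as in Section 2. For (4), use (2) and choose $g(t)$ to cancel the phase of $\langle\psi_B,U(\lfloor vt\rfloor,t)\psi_{A^*}\rangle$. ∎

## 4. Hydrodynamic projection

This section is independent of Sections 2 and 3.

### Statement

Let $\Pi_\ell$ be the normalised partial trace onto the observables in the ball $\{|x|\le\ell\}$. These maps are contractions, and $\Pi_\ell\Pi_m=\Pi_{\min(\ell,m)}$.

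For the short-range interactions of [1], the Lieb–Robinson bound [10, 11], combined with [12, Corollary 4.4], gives constants $\lambda,v_{\rm LR}>0$ such that for every local $A$,

$$\|\tau_tA-\Pi_\ell\tau_tA\|\le C_A\,e^{-\lambda(\ell-v_{\rm LR}|t|)}\qquad(\ell\ge1,\ t\in\mathbb R).\tag{L}$$

This standard input is also used in [1].

Write $(A,B)=\omega(A^*B)-\omega(A^*)\omega(B)$. This form is positive semidefinite and invariant, and $|(A,B)|\le\|A\|\|B\|$. Assume that for $A,B$ supported in finite sets $\Lambda,\Lambda'$,

$$|(A,B)|\le C\,\|A\|\|B\|\,|\Lambda|^r|\Lambda'|^r\,\big(1+\operatorname{dist}(\Lambda,\Lambda')\big)^{-p}.\tag{C}$$

This is "$r$-sizeable $p$-clustering". (Chapter 2 of [1] writes it for the pair $\iota_xA,B$ with $|x|$ in place of the distance. That form implies (C).)

For $q\in\mathbb R^D$ put

$$\langle A,B\rangle_q=\sum_xe^{iq\cdot x}(\iota_xA,B).$$

The space $\mathcal H_k$ of $k$-extensive observables is the completion of the local observables under $\langle\cdot,\cdot\rangle_k$, modulo null vectors. We check below that $\tau_t$ induces a unitary group on it. Let $\mathbb P$ be the orthogonal projection onto the space of conserved charges

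$$\mathcal Q=\{\xi\in\mathcal H_k:\ \tau_t\xi=e^{-ift}\xi\ \text{ for all }t\}.$$

The Euler-scale correlator is

$$\mathsf S(A,B)=\operatorname*{Lim}_{T\to\infty}\frac1T\int_0^Te^{-ift}\sum_xe^{i(k+\kappa/t)\cdot x}\,(A(x,t),B)\,dt .$$

Here $\operatorname{Lim}$ is any Banach limit. We use only its linearity and the bound $|\operatorname{Lim}g|\le\limsup|g|$.

**Theorem 3 (hydrodynamic projection).** *Assume (L), and (C) with $r\ge0$ and $p>D(1+r/2)$. For all $f\in\mathbb R$ and $k,\kappa\in\mathbb R^D$, the form $\mathsf S$ extends continuously to $\mathcal H_k$, and*

$$\mathsf S(\xi,\eta)=\mathsf S(\mathbb P\xi,\mathbb P\eta)\qquad\text{for all }\xi,\eta\in\mathcal H_k .$$

The theorem stated in [1] is the case $r>0$, $p=D(1+r)$, with $\kappa$ in a rational direction.

### Locality

The following estimates are the usual local-approximation argument of [3, 4], with different radii. Part (ii) is needed only to define the dynamics on $\mathcal H_k$.

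**Lemma 4.** *There is $\gamma\in(1,2)$ such that the following hold for local $A,B$.*

*(i) The series $\sum_x|(A(x,t),B)|$ converges locally uniformly in $t$, and*

$$\varepsilon_t:=\sum_{|x|>t^\gamma}|(A(x,t),B)|\longrightarrow0\qquad(t\to\infty).$$

*(ii) For fixed $t$, the remainders $E_m=\tau_tA-\Pi_m\tau_tA$ satisfy $\sum_x|(\iota_xE_m,E_m)|\to0$ as $m\to\infty$.*

**Proof.** Choose $\alpha\in(\frac12,1)$ with $p-\alpha rD>D$, and then $\gamma\in(1/\alpha,2)$. Let $\ell,\ell'\ge1$ with $\ell+\ell'\le|x|/2$. Replacing $X,Y\in\mathfrak A$ by $\Pi_\ell X,\Pi_{\ell'}Y$ and applying (C) gives

$$|(\iota_xX,Y)|\le C'\|X\|\|Y\|\,\frac{(\ell\ell')^{rD}}{|x|^{p}}+\|X-\Pi_\ell X\|\,\|Y\|+\|X\|\,\|Y-\Pi_{\ell'}Y\| .$$

(i) Take $X=\tau_tA$, $Y=B$, $\ell=|x|^\alpha$, and a fixed $\ell'$ with $\Pi_{\ell'}B=B$. Suppose $|x|$ is large and $|x|^\alpha\ge2v_{\rm LR}|t|$. By (L), the right side is

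$$O\big(|x|^{\alpha rD-p}+e^{-\lambda|x|^\alpha/2}\big)$$

uniformly in $t$, and this bound is summable in $x$. Since $\alpha\gamma>1$, it applies to all $|x|>t^\gamma$ once $t$ is large.

(ii) Take $X=Y=E_m$ and $\ell=\ell'=|x|^{\alpha/2}$. We have $\|E_m\|\le2\|A\|$. Also $E_m-\Pi_\ell E_m=E_{\max(\ell,m)}$ has norm $O(e^{-\lambda\ell})$, uniformly in $m$. So the terms have a summable majorant independent of $m$. Each term is at most $\|E_m\|^2$, which tends to zero, and dominated convergence applies. ∎

Let $\mathfrak D$ be the span of all $\tau_tA$ with $A$ local. By (i) and invariance of $\omega$, the forms $\langle\cdot,\cdot\rangle_q$ are defined on $\mathfrak D$, are $\tau$-invariant, and are continuous and periodic in $q$. They are positive semidefinite because, along growing cubes $\Lambda$,

$$\langle X,X\rangle_q=\lim_\Lambda\frac{(X_\Lambda,X_\Lambda)}{|\Lambda|},\qquad X_\Lambda=\sum_{y\in\Lambda}e^{-iq\cdot y}\iota_yX .$$

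By (ii), the local observables are $\|\cdot\|_k$-dense in $\mathfrak D$. So $\mathcal H_k$ is also the completion of $\mathfrak D$, and $\tau_t$ acts on it unitarily.

### Bernstein's inequality

A trigonometric polynomial $P$ of degree at most $R\in\mathbb N$ satisfies

$$\|P'\|_\infty\le2R\,\|P\|_\infty .\tag{6}$$

We recall F. Riesz's proof of this non-sharp form (see [13]). The Fejér kernel $K_R(y)=\sum_{|j|<R}(1-|j|/R)e^{ijy}$ is nonnegative, with integral $2\pi$. One checks on each $e^{ij\theta}$ with $|j|\le R$ that

$$P'(\theta)=\frac R\pi\int_{-\pi}^{\pi}P(\theta+y)\sin(Ry)\,K_R(y)\,dy ,$$

and (6) follows.

### Proof of Theorem 3

Following Doyon [4], we show that $\mathsf S$ is bounded and invariant under time evolution of either argument. The new point is the proof of invariance.

**Boundedness.** Put $W_t=e^{ift}\tau_t$, so that $\mathcal Q$ is the fixed space of $W$. For $X,Y\in\mathfrak D$,

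$$\mathsf S(X,Y)=\operatorname*{Lim}_{T\to\infty}\frac1T\int_0^T\langle W_tX,Y\rangle_{k+\kappa/t}\,dt .$$

Cauchy–Schwarz gives

$$|\langle W_tX,Y\rangle_q|\le\|X\|_q\|Y\|_q.\tag{7}$$

The right side is bounded and continuous in $q$. Hence $|\mathsf S(X,Y)|\le\|X\|_k\|Y\|_k$, and $\mathsf S$ extends to $\mathcal H_k$.

**Invariance.** Fix local $A,B$ and put $F_t(q)=\langle W_tA,B\rangle_q$. By (7), $|F_t(q)|\le M$ for a constant $M$ independent of $t$ and $q$.

By Lemma 4(i), $F_t$ is uniformly within $\varepsilon_t$ of a trigonometric polynomial of degree at most $\lceil t^\gamma\rceil$ in each variable. That polynomial is bounded by $M+\varepsilon_t$. Applying (6) to it in each variable gives

$$|F_t(q)-F_t(q')|\le2\varepsilon_t+2\lceil t^\gamma\rceil\,(M+\varepsilon_t)\,|q-q'| .$$

For fixed $s$, the wave vectors $k+\kappa/(t-s)$ and $k+\kappa/t$ differ by $O(t^{-2})$. Since $\gamma<2$,

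$$F_t\Big(k+\frac{\kappa}{t-s}\Big)-F_t\Big(k+\frac\kappa t\Big)\longrightarrow0\qquad(t\to\infty).\tag{8}$$

The integrand defining $\mathsf S(W_sA,B)$ is $F_{t+s}(k+\kappa/t)$. Shifting $t$ by $s$ turns it into the first term of (8) and changes its average by $O(1/T)$. Therefore $\mathsf S(W_sA,B)=\mathsf S(A,B)$. By continuity,

$$\mathsf S(W_s\xi,\eta)=\mathsf S(\xi,\eta)\qquad\text{for all }\xi,\eta\in\mathcal H_k.$$

Since $\langle W_tX,W_sY\rangle_q=\langle W_{t-s}X,Y\rangle_q$, we also have

$$\mathsf S(\xi,W_s\eta)=\mathsf S(W_{-s}\xi,\eta)=\mathsf S(\xi,\eta).$$

**Projection.** A vector is orthogonal to all vectors $W_s\xi-\xi$ exactly when it lies in $\mathcal Q$. So these vectors span a dense subspace of $\mathcal Q^\perp$. By invariance and boundedness, $\mathsf S$ vanishes when either argument lies in $\mathcal Q^\perp$. Hence $\mathsf S(\xi,\eta)=\mathsf S(\mathbb P\xi,\mathbb P\eta)$. ∎
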